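\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}

\title[Resultants and the energy condition]{Resultants and the energy
condition for birational maps of $\mathbb{P}^k$ over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny proved that a birational map of $\P^k$ with algebraic
coefficients satisfies the energy condition of De Th\'elin and Vigny,
provided it is algebraically stable and its indeterminacy loci have the
expected dimensions. Their proof rests on arithmetic intersection theory.
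We give a short proof based on the classical resultant of $k+1$ homogeneous
polynomials and on the formulas of Poisson, Jensen and Crofton. The only
arithmetic input is that the norm of a nonzero algebraic integer is a
nonzero integer.
\end{abstract}

\maketitle

\section{Introduction}

Consider an algebraically stable birational selfmap $f$ of a complex
projective surface, with dynamical degree $\lambda>1$, and write $I_f$ for
its indeterminacy locus. The ergodic theory of $f$ depends on how fast the
orbit of $I_{f^{-1}}$ approaches $I_f$. When
\[
\sum_{n\geq0}\lambda^{-n}\log\operatorname{dist}\bigl(f^n(I_{f^{-1}}),I_f\bigr)>-\infty,
\]
Bedford and Diller \cite{BD} obtained a mixing hyperbolic measure, and
Dujardin \cite{Du} proved that its entropy is maximal. This \emph{energy
condition} can fail. However, Jonsson and Reschke \cite{JR} showed that over
a number field it always holds on a suitable birational model. Li \cite{Li}
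has recently extended their argument to most complex embeddings of a
finitely generated field.

\medskip

This note is about the corresponding statement in higher dimension. Let
$f:\P^k\dashrightarrow\P^k$ be birational, and call $d$ and $\delta$ the
algebraic degrees of $f$ and $f^{-1}$. Following De Th\'elin and Vigny
\cite{DTV}, we require that, for some $1\leq s\leq k-1$,
\begin{equation}
\dim I_f=k-s-1,\qquad \dim I_{f^{-1}}=s-1, \tag{$\dag$}\label{dim}
\end{equation}
and that $f$ be algebraically stable in the following sense:
\begin{equation}
f^n(I_{f^{-1}})\cap I_f=f^{-n}(I_f)\cap I_{f^{-1}}=\varnothing
\quad\text{for all } n\geq0. \tag{$\star$}\label{AS}
\end{equation}
Let $\omega=dd^c\log\|z\|$ be the Fubini--Study form, of mass $1$. Choose
quasi-plurisubharmonic functions $\phi$ and $\psi$ with
$d^{-1}f^*\omega=\omega+dd^c\phi$ and
$\delta^{-1}(f^{-1})^*\omega=\omega+dd^c\psi$. The \emph{finite energy
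condition} of \cite[Definition 3.1.9]{DTV}, as formulated in \cite{GV}, reads
\begin{equation}\label{energy}
\left\{
\begin{aligned}
&\sum_{n\geq0}\frac1{d^{sn}}\int_{f^n(I_{f^{-1}})}\phi\cdot f^*(\omega^{s-1})>-\infty,\\
&\sum_{n\geq0}\frac1{\delta^{(k-s)n}}\int_{f^{-n}(I_f)}\psi\cdot (f^{-1})^*(\omega^{k-s-1})>-\infty.
\end{aligned}\right.
\end{equation}
Our purpose is to give an elementary proof of the main theorem of Gauthier
and Vigny \cite{GV}.

\begin{Theorem}[Gauthier--Vigny]\label{main}
Let $f$ be a birational map of $\P^k$ defined over a number field. If
\eqref{dim} and \eqref{AS} hold, then so does \eqref{energy}.

Consequently, the Green measure $\mu_f$ exists, is mixing and hyperbolic,
and its entropy is maximal, equal to $s\log d$.
\end{Theorem}

The proof in \cite{GV} goes through Zhang's heights of subvarieties
\cite{Zh}, and through Chambert-Loir's decomposition of arithmetic
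intersection numbers into integrals on Berkovich spaces \cite{CL}. We use no
heights, metrized line bundles or non-archimedean places. Let $F$ and $H$ be
homogeneous lifts of $f$ and $f^{-1}$. Take $s$ random linear combinations
of the components of $F^n$ and $k+1-s$ random linear combinations of the
components of $H$. Let $a_n$ be the mean of $\log|\Res|$ for these $k+1$
polynomials, divided by the product of their degrees. For a suitable scaling
of $F$, two things happen.
\begin{itemize}
\item By the formulas of Poisson and Crofton, $a_n-a_{n+1}$ dominates a
fixed multiple of the absolute value of the $n$-th term of the first series
in \eqref{energy}.
\item The resultant has integer coefficients, so $(a_n)$ is bounded below,
by Jensen's formula.
\end{itemize}
The series therefore converges. The ordinary resultant is enough because we
replace $I_{f^{-1}}$ by a random complete intersection containing it. Being
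random, this complete intersection avoids the base points of $F^n$. Its
extra components contribute terms of the right sign, which we discard.

The plan of bounding a telescoping sum from below, and of isolating one
place by a sign argument, is that of \cite[\S3]{JR} and \cite[\S3.1]{GV}.
Logarithmic averages of eliminants are a classical approach to heights, see
Philippon \cite{Ph} and Bost--Gillet--Soul\'e \cite{BGS}. The use of linear
combinations with indeterminate coefficients goes back to Kronecker. For
endomorphisms of projective spaces, the resultant was related to the energy
of the Green function by DeMarco \cite{DM} and by Bassanelli and Berteloot
\cite{BB}.

As in \cite{GV}, the second assertion of Theorem~\ref{main} follows from the
first by the results of \cite{DTV}. We do not revisit the application to
periodic points given in \cite{GV}; for recent progress on that question,
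see Luo and Zhou \cite{LZ}.

\section{Preliminaries}

\subsection{The resultant and Poisson's formula}\label{sec:res}
Let $P_0,\ldots,P_k$ be homogeneous polynomials on $\C^{k+1}$ of prescribed
degrees $d_0,\ldots,d_k\geq1$. We use the following classical properties of
their resultant, see \cite[Chapter 3, \S\S2--3]{CLO} or \cite{Jo}.
\begin{enumerate}
\item[(R1)] $\Res(P_0,\ldots,P_k)$ is a polynomial with integer coefficients
in the coefficients of the $P_i$. It vanishes exactly when the $P_i$ have a
common zero in $\P^k$.
\item[(R2)] It is homogeneous of degree $\prod_{j\neq i}d_j$ in $P_i$, and
its modulus is unchanged when the $P_i$ are permuted.
\item[(R3)] (Poisson's formula.) Assume that $P_1,\ldots,P_k$ have finitely
many common zeros in $\P^k$. List them with multiplicity as
$x_1,\ldots,x_D$, where $D=d_1\cdots d_k$. The $x_j$ have representatives
$z_j\in\C^{k+1}\setminus\{0\}$ such that, for every homogeneous $P$ of
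positive degree,
\[
|\Res(P,P_1,\ldots,P_k)|=\prod_{j=1}^D|P(z_j)|.
\]
\end{enumerate}
Poisson's formula is usually written in an affine chart containing all the
$x_j$, with an extra factor $c^{\deg P}$, where $c\neq0$ does not depend on
$P$. One gets (R3) by multiplying $z_1$ by $c$.

\subsection{Gaussian averages and Crofton's formula}
Throughout, $\|\cdot\|$ is the standard Hermitian norm. We let
$u=(u_1,\ldots,u_m)$ denote a vector of independent, rotation invariant
complex Gaussian variables, whose common variance is chosen so that
$\E\log|u_i|=0$. For $w\in\C^m$, the variable $u\cdot w=\sum u_iw_i$ has the
same law as $\|w\|u_1$. Hence
\begin{equation}\label{gauss}
\E\log|u\cdot w|=\log\|w\|.
\end{equation}
The next lemma is the Gaussian form of the usual lower bound for the Mahler
measure. If $\K$ is a number field and $\sigma:\K\hookrightarrow\C$ is an
embedding, a superscript $\sigma$ means that $\sigma$ is applied to the
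coefficients.

\begin{lemma}\label{jensen}
If $Q$ is a nonzero complex polynomial, then $\log|Q(u)|$ is integrable. If
the coefficients of $Q$ are algebraic integers of a number field $\K$, then
\[
\sum_{\sigma:\K\hookrightarrow\C}\E\log|Q^\sigma(u)|\geq0.
\]
\end{lemma}

\begin{proof}
The positive part of $\log|Q(u)|$ is integrable, so Fubini's theorem
applies. By Jensen's formula, the mean of $\log|u_1-\alpha|$ on the circle
$|u_1|=r$ is at least $\log r$. Thus $\E\log|u_1-\alpha|\geq0$ for every
$\alpha\in\C$. Factoring $Q$ as a polynomial in $u_1$, with leading
coefficient $Q_1(u_2,\ldots,u_m)$, we get $\E\log|Q|\geq\E\log|Q_1|$. By
induction,
\[
\E\log|Q(u)|\geq\log|c|,
\]
where $c\neq0$ is the coefficient of the lexicographically largest monomial
of $Q$. This proves integrability. For $Q^\sigma$ that coefficient is
$\sigma(c)$, and $\prod_\sigma|\sigma(c)|\geq1$ when $c$ is a nonzero
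algebraic integer.
\end{proof}

Let $\Lambda\subset\P^k$ be the zero set of $q$ independent linear forms
$z\mapsto u\cdot z$; its law is unitarily invariant. Let $X$ be a projective
algebraic set of dimension $q$, let $g:X\to\P^k$ be a morphism, and let
$\chi\geq0$ be continuous on $X$. Crofton's formula states that
\begin{equation}\label{crofton}
\int_X\chi\cdot g^*(\omega^q)=\E\sum_{x\in X,\ g(x)\in\Lambda}\chi(x).
\end{equation}
For a locally closed submanifold of $\P^k$ and a Borel function $\chi\geq0$,
this is the usual statement, see e.g.\ \cite{Gr}. To deduce
\eqref{crofton}, consider the set where $X$ is smooth of dimension $q$ and
$g$ is an immersion, and cut it into countably many pieces near which $g$ is
an embedding. The rest of $X$ contributes to neither side, since its image
has dimension less than $q$.

\subsection{Mean resultants}
By a \emph{system} we mean a homogeneous polynomial map
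$A:\C^{k+1}\to\C^m$ of degree $\deg A\geq1$, with $m$ arbitrary. Its
\emph{members} are the linear combinations of its components, and a
\emph{random member} is $u\cdot A$. We write $Z(A)\subset\P^k$ for the zero
set of $A$, and we put
\[
G_A:=\frac1{\deg A}\log\|A\|.
\]
For two systems $A$ and $B$, the difference $G_B-G_A$ is a function on
$\P^k\setminus(Z(A)\cup Z(B))$.

Given systems $A_0,\ldots,A_k$, take independent random members
$P_i=u^{(i)}\cdot A_i$ and set
\[
\langle A_0,\ldots,A_k\rangle:=
\frac{\E\log|\Res(P_0,\ldots,P_k)|}{\deg A_0\cdots\deg A_k}\in[-\infty,+\infty).
\]
Here $\Res(P_0,\ldots,P_k)$ is a polynomial in $u^{(0)},\ldots,u^{(k)}$. By
Lemma~\ref{jensen}, the bracket is finite if and only if this polynomial is
nonzero. By (R2), the bracket is symmetric, and for $t>0$,
\begin{equation}\label{scaling}
\langle tA_0,A_1,\ldots,A_k\rangle=\langle A_0,A_1,\ldots,A_k\rangle+\frac{\log t}{\deg A_0}.
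\end{equation}

\begin{lemma}\label{compare}
Assume that $\langle A,A_1,\ldots,A_k\rangle$ is finite and that
$G_A\leq G_B$. Put $D:=\deg A_1\cdots\deg A_k$. Almost surely, independent
random members $P_1,\ldots,P_k$ of $A_1,\ldots,A_k$ have exactly $D$ common
zeros $x_1,\ldots,x_D$, counted with multiplicity, none of them in $Z(A)$.
Moreover,
\[
\langle B,A_1,\ldots,A_k\rangle-\langle A,A_1,\ldots,A_k\rangle
=\frac1D\,\E\sum_{j=1}^D(G_B-G_A)(x_j)\geq0.
\]
\end{lemma}

\begin{proof}
For almost every $(P_1,\ldots,P_k)$, some member $P$ of $A$ satisfies
$\Res(P,P_1,\ldots,P_k)\neq0$. The common zero set of $P_1,\ldots,P_k$ then
misses the hypersurface $\{P=0\}$, so it is finite and disjoint from $Z(A)$.
Fix such $P_1,\ldots,P_k$ and average over $u$ alone. By (R3) and
\eqref{gauss},
\[
\frac1{\deg A}\,\E_u\log|\Res(u\cdot A,P_1,\ldots,P_k)|=\sum_{j=1}^DG_A(z_j).
\]
The same identity holds for $B$, with the same vectors $z_j$. Subtract,
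average over $P_1,\ldots,P_k$, and divide by $D$.
\end{proof}

\section{The energy condition over a number field}

\subsection{Orbits of subvarieties under a rational map}
Let $f:\P^k\dashrightarrow\P^k$ be a rational map of algebraic degree
$d\geq2$, and let $\phi$ be a quasi-potential of $d^{-1}f^*\omega$ as above.
Let $X\subsetneq\P^k$ be a nonempty algebraic set of dimension $q$, possibly
reducible, such that
\begin{equation}\label{good}
f^n(X)\cap I_f=\varnothing\quad\text{for all }n\geq0.
\end{equation}
Every iterate of $f$ is then holomorphic near $X$. We count $f^n(X)$ with
multiplicity, so that
\[
\int_{f^n(X)}\phi\cdot f^*(\omega^q)=\int_X(\phi\circ f^n)\cdot(f^{n+1})^*(\omega^q).
\]
The following is a variant, at the complex place, of the general result in
\cite[\S3.1]{GV}. It needs no assumption on $\dim I_f$ or on the growth of
degrees.

\begin{theorem}\label{general}
Assume in addition that $f$ and $X$ are defined over a number field
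$\K\subset\C$. Then
\[
\sum_{n\geq0}\frac1{d^{n(q+1)}}\int_{f^n(X)}\phi\cdot f^*(\omega^q)>-\infty.
\]
\end{theorem}

The choice of $\phi$ does not matter. Indeed, adding a constant $c$ to
$\phi$ adds $c\,d^{q-n}\deg X$ to the $n$-th term. Since we may take
$\phi\leq0$, the theorem also implies its version without multiplicities.

\begin{proof}
Write $X=Z(H)$, where $H$ is a system of some degree $e$ whose coefficients
are algebraic integers of $\K$. Let $F:\C^{k+1}\to\C^{k+1}$ be a lift of $f$
of degree $d$ with coefficients in $\K$, so that $Z(F)=I_f$. After dividing
$F$ by a large integer, we have
\begin{equation}\label{normal}
\|F^\sigma(z)\|\leq\|z\|^d\quad\text{for all }z\in\C^{k+1}
\text{ and all }\sigma:\K\hookrightarrow\C.
\end{equation}
We take $\phi:=d^{-1}\log\|F(z)\|-\log\|z\|\leq0$. The iterate $F^n$ is a
system of degree $d^n$, and we write $G_n:=G_{F^n}$. Then
\begin{equation}\label{decrease}
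G_{n+1}\leq G_n\ \text{ on }\C^{k+1},\qquad
G_n-G_{n+1}=-d^{-n}\,\phi\circ f^n\ \text{ on }X.
\end{equation}
Define
\[
a_n:=\langle\,\underbrace{F^n,\ldots,F^n}_{q+1},\underbrace{H,\ldots,H}_{k-q}\,\rangle,
\]
and define $a_n^\sigma$ in the same way from $F^\sigma$ and $H^\sigma$.

\medskip\noindent
\emph{Step 1: the numbers $a_n^\sigma$ are finite.}
By \eqref{good}, the set $Y:=Z(F^n)$ is disjoint from $X$. In $\P^k$ this
forces $\dim Y<k-q$. Recall that a general member of a system $A$ does not
vanish identically on a given irreducible variety, unless that variety lies
in $Z(A)$. Thus each new general member lowers the dimension of the common
zero set outside $Z(A)$.

Let $W$ be the common zero set of $k-q$ general members of $H$. Applying
this remark in $\P^k$ and in $Y$ gives $\dim(W\setminus X)\leq q$ and
$W\cap Y=\varnothing$. So $\dim W\leq q$, and $F^n$ has no zero on $W$. By
the same remark, $q+1$ general members of $F^n$ have no common zero on $W$.
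By (R1), the polynomial defining $a_n$ is nonzero. The polynomial defining
$a_n^\sigma$ is its conjugate under $\sigma$, and is nonzero as well.

\medskip\noindent
\emph{Step 2: the sequence $(a_n)$ is bounded below.}
By \eqref{normal}, the inequality in \eqref{decrease} holds for every
$F^\sigma$. Starting from $a_{n+1}^\sigma$, apply Lemma~\ref{compare} to
each of the first $q+1$ entries in turn. This gives
$a_{n+1}^\sigma\leq a_n^\sigma$, and so $a_n^\sigma\leq a_0^\sigma$.

Choose an integer $N\geq1$ such that the coefficients of $NF$ are algebraic
integers. The $n$-th iterate of $NF$ is $N^{1+d+\cdots+d^{n-1}}F^n$, so the
coefficients of $N^{d^n}F^n$ are algebraic integers too. By (R1),
Lemma~\ref{jensen} applies to the polynomial defining
$\langle N^{d^n}F^n,\ldots,N^{d^n}F^n,H,\ldots,H\rangle$. With
\eqref{scaling}, it yields
\[
\sum_\sigma\bigl(a_n^\sigma+(q+1)\log N\bigr)\geq0.
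\]
Therefore, for all $n$,
\[
a_n\geq-(q+1)[\K:\Q]\log N-\sum_{\sigma\neq\mathrm{id}}a_0^\sigma.
\]

\medskip\noindent
\emph{Step 3: the difference $a_n-a_{n+1}$ controls the $n$-th term.}
Set
\[
b_n:=\langle F^n,\underbrace{F^{n+1},\ldots,F^{n+1}}_{q},\underbrace{H,\ldots,H}_{k-q}\,\rangle.
\]
Lemma~\ref{compare} gives $a_n\geq b_n\geq a_{n+1}$, and more precisely
\[
b_n-a_{n+1}=\frac1D\,\E\sum_{j=1}^D(G_n-G_{n+1})(x_j),
\qquad D=d^{(n+1)q}e^{k-q}.
\]
Here the $x_j$ are the common zeros of $q$ random members of $F^{n+1}$ and
$k-q$ random members of $H$. The first $q$ polynomials are
$\ell_1\circ F^{n+1},\ldots,\ell_q\circ F^{n+1}$, where the $\ell_i$ are
independent Gaussian linear forms; let $\Lambda$ be the zero set of the
$\ell_i$. The other $k-q$ polynomials vanish on $X$. Hence every $x\in X$
with $f^{n+1}(x)\in\Lambda$ is one of the $x_j$. All the terms of the sum
are nonnegative, so we may keep only these points, each counted once. By
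\eqref{decrease} and Crofton's formula \eqref{crofton},
\begin{align*}
a_n-a_{n+1}
&\geq\frac1{Dd^n}\,\E\sum_{x\in X,\ f^{n+1}(x)\in\Lambda}-\phi(f^n(x))\\
&=\frac1{d^qe^{k-q}}\cdot\frac1{d^{n(q+1)}}\int_{f^n(X)}(-\phi)\cdot f^*(\omega^q).
\end{align*}
Summing over $n$ and using Step 2, we conclude that
\[
\sum_{n\geq0}\frac1{d^{n(q+1)}}\int_{f^n(X)}\phi\cdot f^*(\omega^q)
\geq-d^qe^{k-q}\Bigl(a_0-\inf_na_n\Bigr)>-\infty.\qedhere
\]
\end{proof}

\subsection{Birational maps and their Green measure}
The ergodic consequences of \eqref{energy} are the content of the following
theorem, which involves no arithmetic.

\begin{theorem}[{De Th\'elin--Vigny \cite[Chapter 3]{DTV}}]\label{ergodic}
Let $f$ be a birational map of $\P^k(\C)$ satisfying \eqref{dim}, \eqref{AS}
and \eqref{energy}. Then the Green currents
\[
T^+=\lim_{n\to\infty} d^{-sn}(f^n)^*(\omega^s),\qquad
T^-=\lim_{n\to\infty}\delta^{-(k-s)n}(f^{-n})^*(\omega^{k-s})
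\]
exist, and $\mu_f:=T^+\wedge T^-$ is a well-defined invariant probability
measure. It is mixing, hyperbolic, and of maximal entropy $s\log d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\K$ be a number field over which $f$ is defined. Then $f^{-1}$, $I_f$
and $I_{f^{-1}}$ are also defined over $\K$. By \eqref{dim}, both loci are
nonempty, so $d,\delta\geq2$. Condition \eqref{AS} says that \eqref{good}
holds for the pairs $(f,I_{f^{-1}})$ and $(f^{-1},I_f)$. Applied to the first
pair, with $q=s-1$, Theorem~\ref{general} gives the first line of
\eqref{energy}. Applied to the second, with $q=k-s-1$, it gives the second
line. The assertions on $\mu_f$ now follow from Theorem~\ref{ergodic}.
\end{proof}

\end{document}
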